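# Complete rotation merging with one lookup per gate

Claude

*Autonomous unpublished manuscript*

**Abstract**—We present a quantum circuit backend that finds the merge partner of a new rotation with a single hash lookup, however far back the partner lies. With high probability, the stored circuit always has the smallest rotation count and rotation depth reachable by commuting, merging and splitting rotations. For $M$ gates on $n$ qubits and word size $w$, a variant that merges across single-qubit Clifford gates takes time $\mathcal O(n+M)$. A variant that merges across all Clifford gates takes time $\mathcal O(n+M\lceil n/w\rceil)$. The best previous bound for this task contains a further term that can be quadratic in $M$. The mergeable pairs alone, and hence the optimal parameter count of a Clifford circuit with non-repeated parameters, are found in time $\mathcal O(n+M)$ for every $n$.

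**Index Terms**—Quantum computing, quantum circuit generation, rotation merging, randomized algorithms

## I. Introduction

Fault-tolerant algorithms require very large circuits, and the classical time spent building them counts against any quantum speedup. Wilkening [1] therefore designed a backend that inserts each gate in constant time, cancelling inverse gates and merging phase gates along the way. To keep this cost, it moves a new gate backwards only a constant number of times, so simplifications can be missed.

An unlimited search is considerably more expensive. The TMerge algorithm of Zhang and Chen [2] merges rotations across arbitrary Clifford gates in time $\mathcal O(nM+nm^2)$, where $m$ is the number of non-Clifford rotations. An equivalent method uses the ZX-calculus [3]. The best bound we know is $\mathcal O(nM+nhm)$ for $n<m$, achieved by the BBMerge algorithm of Vandaele, Perdrix and Vuillot [4]. Here $h<m$ is the optimal number of internal Hadamard gates. BBMerge can miss merges that arise when a merged rotation becomes Clifford, and its variant FastTMerge recovers them at a higher worst-case cost. Albarghouthi [5] reaches linear time by propagating random bit strings. That algorithm performs phase folding [6], a weaker rule that discards the information on a wire at each Hadamard gate.

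We remove the search altogether. Each qubit carries two random labels, and each stored rotation adds a random tag to them. The label of a new rotation then identifies both its axis and the set of stored rotations that anticommute with it. Except with small probability, two rotations have the same label exactly when they can be merged.

Our approach combines several existing ideas. Random wire labels come from [5], and testing many linear conditions at once goes back to Freivalds [7]. The label updates are those of Pauli-frame sampling in Stim [8], with rotations in place of measurements. The inverse tableau also appears in [4], [8]. Recording the letters that block a cancellation is related to the pilings of [9]. The new ingredient is a single key that decides mergeability and stays valid under Clifford gates and deletions.

In summary, we obtain unlimited look-back at the asymptotic cost of [1], and complete merging across Clifford gates at the cost of tracking a tableau. We also assign the rotations to an optimal number of layers without pairwise commutation tests.

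## II. Methods

**Circuits and rewrite rules.** We ignore global phases. An *axis* is a signed Hermitian Pauli string $P\neq\pm I$, and $R_P(\theta)=e^{-i\theta P/2}$. The backend has two variants, which differ in their group $F$ of *free* gates:

- In the **local** variant, $F$ consists of the tensor products of single-qubit Clifford gates.
- In the **full** variant, $F$ is the Clifford group.

A rotation $R_P(\theta)$ is free exactly when $\theta\in\tau(P)\mathbb Z$. Here $\tau(P)=\pi$ in the local variant if $P$ has weight at least two, and $\tau(P)=\pi/2$ otherwise. Conjugation by $F$ preserves $\tau$.

The input consists of $M$ gates on $\mathcal O(1)$ qubits each. Of these, $m$ are non-free rotations and the rest are free. Controlled gates are expanded first, for example
$$CP_{a,b}(\theta)=R_{Z_a}(\theta/2)\,R_{Z_b}(\theta/2)\,R_{Z_aZ_b}(-\theta/2).$$
Setting $\theta=\pi$ and replacing $Z_b$ by $X_b$ gives $CX$.

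Two circuits are *merge-equivalent* if they are connected by the following rules, applied in either direction:

- **(M1)** A sequence of free gates may be replaced by another with the same product.
- **(M2)** $G\,R_P(\theta)=R_{GPG^\dagger}(\theta)\,G$ for $G\in F$.
- **(M3)** $R_P(\alpha)R_P(\beta)=R_P(\alpha+\beta)$ and $R_{-P}(\theta)=R_P(-\theta)$.
- **(M4)** $R_P(\alpha)R_Q(\beta)=R_Q(\beta)R_P(\alpha)$ if $PQ=QP$.

A free rotation may be read as either kind of gate, and intermediate circuits may use axes of any weight.

By (M2), every circuit can be written as
$$C\,R_{A_\ell}(\theta_\ell)\cdots R_{A_1}(\theta_1),$$
with non-free rotations and a *frame* $C\in F$. The *pulled-back axis* $A_j$ equals $C_j^\dagger P_jC_j$, where $P_j$ is the original axis and $C_j$ is the product of the preceding free gates. We call the pairs $(A_j,\theta_j)$ *entries* and their number $\ell$ the *count*.

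As in [2], we draw an edge $i\to j$ if $i<j$ and $A_i$ anticommutes with $A_j$. Let $\prec$ be the transitive closure of these edges. The *depth* is the number of entries on a longest path. It is the least number of layers of commuting rotations into which (M4) can sort the list.

An entry is *terminal* if it has no outgoing edge. A list is *reduced* if any two entries with the same axis up to sign are comparable under $\prec$. A reduced list therefore has at most one terminal entry for each axis.

**Data structures.** The backend keeps the data shown in Data Structure 1.

```c
typedef struct entry_t {
    int     position;       // gate in the stored circuit
    label_t tag;            // k random bits
    int     phase;          // phase exponent of the axis
} entry_t;

typedef struct backend_t {
    gate_t  *gates;         // stored circuit
    label_t *x, *z;         // two k-bit labels per qubit
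    pauli_t *row_x, *row_z; // inverse tableau of the frame
    dict_t   entries;       // label_t -> entry_t
} backend_t;
```
*Data Structure 1: State of the backend.*

The labels $\lambda(X_q),\lambda(Z_q)\in\mathbb F_2^k$ start out independent and uniformly random. We extend $\lambda$ to Pauli strings by $\lambda(PQ)=\lambda(P)\oplus\lambda(Q)$, ignoring phases.

The tableau holds the rows $C^\dagger X_qC$ and $C^\dagger Z_qC$, each in the form $i^eX^aZ^b$ with $e\in\mathbb Z_4$ and $a,b\in\mathbb F_2^n$. Rows multiply according to
$$(i^eX^aZ^b)(i^{e'}X^{a'}Z^{b'})=i^{\,e+e'+2b\cdot a'}X^{a\oplus a'}Z^{b\oplus b'}.$$
We store a row as the sorted list of its nontrivial blocks of $w$ qubits. Let $L$ be the largest length of such a list during the run. A product of $\mathcal O(1)$ rows then takes time $\mathcal O(L)$. We always have $L\le\lceil n/w\rceil$, and $L=1$ in the local variant.

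Two axes that agree up to sign are equal exactly when their exponents $e$ agree. An entry therefore stores only this exponent, and not its pulled-back axis.

**Adding gates to the circuit.** We use two subroutines.

- `Free(G)` appends the free gate $G$. For every $Q\in\{X_q,Z_q\}$ on the qubits of $G$, it simultaneously replaces the label and row of $Q$ by those of $G^\dagger QG$.
- `Toggle(P, r)` adds $r$ to the label of every $Q\in\{X_q,Z_q\}$ that anticommutes with $P$.

Thus $H$ swaps the two labels of a qubit, $S$ adds the $Z$ label to the $X$ label, and $CX$ performs two XORs.

```text
Algorithm 1: AddGate(g)

 1  if g is free: Free(g); return
 2  let g = R_P(θ);  κ ← λ(P);  e ← exponent of C†PC
 3  if κ is not a key of entries:
 4      append g;  draw a fresh uniform tag r
 5      entries[κ] ← (position of g, r, e)
 6      Toggle(P, r);  return
 7  j ← entries[κ];  s ← +1 if e = e_j, else −1
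 8  θ_j ← θ_j + sθ                  // edit the stored gate
 9  if R_P(sθ_j) is free:
10      delete j from the circuit and from entries
11      Toggle(P, r_j);  Free(R_P(sθ_j))
```

For example, take the one-qubit sequence $T,H,T,H,T$ with initial $Z$ label $b$. The first $T$ is stored under the key $b$. The last has the key $b\oplus r$, where $r$ is the tag of the middle $T$. The two outer gates share an axis, but the tag records that the middle gate blocks their merge.

For the analysis, the *ideal run* replaces the lookup in lines 3 and 7 by an exact search for a terminal entry with axis $\pm C^\dagger PC$. Its decisions do not depend on the random bits. Let $B(A)$ be the set of current entries whose axes anticommute with $A$. Let $B_j$ be the value of $B(A_j)$ when entry $j$ was created.

**Lemma 1.** *In the ideal run:*

*(a) the stored circuit is merge-equivalent to the input read so far, and its list is reduced;*

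*(b) all members of $B_j$ remain present as long as $j$ does;*

*(c) a present entry $j$ is terminal if and only if $B(A_j)=B_j$.*

*Proof.* Free gates are only appended at the end, so the pulled-back axis of an entry never changes.

(a) A terminal entry can be moved next to the incoming rotation by (M2) and (M4), and merged with it by (M3). If the result is not free, it is moved back. Otherwise it stays at the end. This is what lines 7–11 do.

A new entry with axis $A$ is appended only if every entry $i$ with axis $\pm A$ has an edge to some entry $t$. In that case $t$ also has an edge to the new entry, so $i$ precedes it. Deleting a terminal entry removes no path between other entries. The list thus stays reduced.

(b) Only terminal entries are deleted, and each member of $B_j$ has an edge to $j$.

(c) By (b), $B(A_j)$ is the disjoint union of $B_j$ and the set of later entries that anticommute with $A_j$. ∎

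**Lemma 2.** *Algorithm 1 coincides with the ideal run, except with probability at most $m^22^{-k-1}$.*

*Proof.* Draw one tag for each input rotation in advance, and update the labels along the ideal run. Let $\rho$ be the initial label map. We claim that, between gates,
$$\lambda(P)=\rho(A)\oplus\bigoplus_{t\in B(A)}r_t,\qquad A=C^\dagger PC. \tag{1}$$

This holds initially. `Free(G)` replaces $C$ by $GC$ and $\lambda(P)$ by $\lambda(G^\dagger PG)$, which preserves (1). Anticommutation is a bilinear form over $\mathbb F_2$, so `Toggle(P, r)` adds $r$ to the label of exactly those strings that anticommute with $P$. This is the change that (1) requires when the corresponding entry is created or deleted.

Entry $j$ is therefore stored under the key $\rho(A_j)\oplus\bigoplus_{t\in B_j}r_t$. The XOR of this key with the key of an incoming rotation with pulled-back axis $A$ is
$$\rho(AA_j)\oplus\bigoplus_{t\in B(A)\,\triangle\,B_j}r_t. \tag{2}$$
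If $A=\pm A_j$ and $j$ is terminal, then (2) vanishes by Lemma 1(c). In every other case, (2) is a nonempty XOR of independent uniform strings, and it vanishes with probability $2^{-k}$.

There are fewer than $m^2/2$ pairs of an incoming rotation and a present entry. If no pair collides accidentally, induction over the gates shows that the stored keys are distinct and every lookup gives the ideal answer. ∎

**Assigning layers.** The earliest layer of an entry is
$$\operatorname{lev}(j)=1+\max_{t\in B_j}\operatorname{lev}(t),\qquad \max\emptyset=0.$$
It equals the number of entries on a longest path ending at $j$. By Lemma 1(b), it never changes while $j$ is present.

To compute it, take a complete binary tree whose leaves are the levels $1,\dots,2^{\lceil\log_2m\rceil}$. For a node $v$ and a Pauli string $Q$, let $\mu_v(Q)$ be the XOR of the tags of those entries in $B(Q)$ whose level lies below $v$. The map $\mu_v$ is linear. We keep its nonzero values on the generators $X_q,Z_q$ in a dictionary.

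When an entry with pulled-back axis $A$ is created, we read $A$ from the tableau and evaluate $\mu_v(A)$ at the root. If it vanishes, the new level is 1. Otherwise we descend, choosing the child with the higher levels whenever its value is nonzero and the other child otherwise. The new level is one more than the leaf reached.

Whenever an entry is created or deleted, we apply `Toggle` with its pulled-back axis and tag to every map $\mu_v$ on the path from its level to the root. At a deletion, this axis is that of the incoming rotation up to sign, so it need not be stored.

**Cost model.** We use a word RAM with $w=\Omega(\log(nM/\delta))$, where $\delta$ is the permitted failure probability. Parity, lowest set bit and drawing a random word take unit time. So do adding angles, negating them and testing divisibility by $\tau$; for Clifford+$T$ circuits this is arithmetic modulo 8. Dictionary operations take expected amortized constant time [10], and all time bounds are meant in this sense.

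The input is independent of the random bits. We set
$$k=\lceil\log_2(2m^2/\delta)\rceil,$$
for which a polynomial upper bound on $m$ suffices. For instance, 128-bit labels give $\delta\le2^{-67}$ for $m\le2^{30}$.

## III. Results

**Theorem 1.** *After an $\mathcal O(n)$ initialization, Algorithm 1 takes time $\mathcal O(L)$ per gate and uses $\mathcal O(M+nL)$ words. Here $L=1$ in the local variant and $L\le\lceil n/w\rceil$ in the full variant. With probability at least $1-\delta$, the following holds after every gate: the stored circuit is merge-equivalent to the input read so far, and it has both minimum count and minimum depth among all such circuits.*

The optimality proof adapts the standard normal-form argument for graph products of groups [11]. A related standardization of Clifford+$T$ circuits is described in [12]. Comments in the arXiv source of [2] anticipate, without proof, count optimality and the invariance of $\prec$ used in Step 3.

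*Proof.* Each gate requires $\mathcal O(1)$ label operations, dictionary operations and row products. Each stored gate and entry occupies $\mathcal O(1)$ words. This gives the resource bounds. By Lemmas 1 and 2, it remains to show that a circuit with a reduced list is optimal in its equivalence class.

*Step 1: an invariant of the class.* Call a list *standard* if every axis $A$ is a tensor product of $I,X,Y,Z$ with sign $+$ and its angle lies in $(0,\tau(A))$. A *state* is a pair $(u,C)$ of a reduced standard list and a frame. We identify lists that differ by swaps of adjacent commuting entries; such swaps preserve all edges.

A free gate $G$ acts on states by $(u,C)\mapsto(u,GC)$. A rotation $R_P(\theta)$ acts as follows:

1. Write $C^\dagger PC=\varepsilon A$, where $\varepsilon=\pm1$ and $A$ has sign $+$.
2. If $u$ has a terminal entry $(A,\beta)$, remove it. Otherwise put $\beta=0$.
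3. Write $\beta+\varepsilon\theta=\gamma+t\tau(A)$ with $t\in\mathbb Z$ and $0\le\gamma<\tau(A)$.
4. Append $(A,\gamma)$ if $\gamma>0$, and replace $C$ by $C\,R_A(t\tau(A))$.

After the removal, no entry with axis $A$ is terminal. Indeed, any remaining one preceded the removed entry under $\prec$, and the first edge of that path ends at a different entry, which is still present. As in Lemma 1(a), the new list is reduced.

If $\theta$ is a free angle, then $\gamma=\beta$ and the new frame is $R_P(\theta)C$. The two readings of a free rotation therefore act identically. The action also respects the four rules:

- (M1) is immediate.
- Both sides of (M2) pull back to the same signed axis and produce the same frame.
- For (M3), the first frame update fixes $A$. The second rotation picks up the remainder $\gamma$ left by the first, so the outcome depends only on the sum of the angles. The sign rule is built into the use of $\varepsilon$.
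- For (M4), axes that agree up to sign are covered by (M3). Otherwise the pulled-back axes $A\ne A'$ commute. A frame update about $A$ fixes $A'$, and adding or removing an entry with axis $A$ does not affect which entry with axis $A'$ is terminal. The same holds with the roles exchanged. Both orders give the same frame and the same list, up to a swap of the appended entries.

Let $N(K)$ be the list obtained when a circuit $K$ acts on $(\emptyset,I)$. We have shown that $N(K)$ depends only on the equivalence class of $K$.

*Step 2: lower bounds.* A non-free rotation lengthens the list by at most one, and a free gate leaves it unchanged. Hence $K$ has count at least $|N(K)|$.

If $K$ has depth $d$, use (M2) and (M4) to sort it into $d$ layers of commuting rotations followed by a free gate. The pulled-back axes of one layer commute, and the frame updates within that layer fix all of them. The layer thus turns the current list into a sublist followed by mutually commuting entries. A path contains at most one of the latter, so each layer raises the depth by at most one. Hence $N(K)$ has depth at most $d$.

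*Step 3: reduced lists attain both bounds.* Suppose the list of $K$ is reduced. We make it standard from first entry to last. At entry $j$, we correct the sign with (M3), split off $S=R_{A_j}(t\tau(A_j))$, and move $S$ into the frame. This conjugates each later axis $A_l$ by $S$. Up to a phase, the result is $A_l$ or $A_jA_l$, and the second case requires $A_l$ to anticommute with $A_j$.

This operation preserves $\prec$. An edge $i\to l$ can appear or disappear only if $i<j<l$ and both $A_i$ and $A_l$ anticommute with $A_j$. In that case the path $i\to j\to l$ exists both before and after.

It also preserves reducedness. Suppose $i<l$ are incomparable and have the same axis up to sign afterwards. If $i<j<l$, then $A_j$ commutes with that axis, since otherwise $i\to j\to l$. So neither axis was changed. In all other cases, both axes were conjugated by $S$ or neither was, because $S$ fixes $A_j$. Either way the two axes agreed up to sign beforehand, a contradiction.

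We obtain a reduced standard list with the same count and depth as $K$. Acting with this list on $(\emptyset,I)$ reproduces it. No removal occurs, because a terminal entry with the incoming axis would be incomparable with the incoming entry. The list therefore equals $N(K)$, and Step 2 completes the proof. ∎

The tableau is needed only for the sign in line 7. If we ask only which rotations merge, the factor $L$ disappears. Following Problem 1 of [4], call two input rotations $i<j$ *mergeable* if $A_i=\pm A_j$ and every $A_t$ with $i<t<j$ commutes with $A_i$. Here the axes are pulled back through all preceding Clifford gates. Mergeability partitions the rotations into classes.

**Theorem 2.** *With probability at least $1-\delta$, the mergeability classes are computed online in time $\mathcal O(n+M)$.*

*Proof.* Run the full variant without the tableau. Replace lines 7–11 by assigning the rotation to the entry found. No entries are deleted. The arguments for reducedness, Lemma 1(c) and Lemma 2 are unchanged, and each gate takes constant time.

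Consider an incoming rotation $j$ and an entry created by a rotation $i$ with $A_i=\pm A_j$. If $i$ and $j$ are mergeable, the entry is terminal. Otherwise some rotation $t$ between them anticommutes with $A_i$. That rotation either created a later entry or joined a terminal entry $t'$ with axis $\pm A_t$. In the second case, $t'$ lies after $i$, since otherwise the edge $t'\to i$ would have made it non-terminal. In both cases $i$ is not terminal.

By induction, the first rotation of each class creates an entry and all other members join it. ∎

For an explicit list of Pauli strings of arbitrary weight, the same procedure takes time linear in $n$ plus their total weight. The linear-time commutation method of [13] solves a different, counting problem and requires bounded weight.

Theorem 2 also applies to Clifford circuits with parametrized rotations in which no parameter occurs in two gates. For these circuits, merging all mergeable rotations leaves the minimum number of parametrized rotations among all equivalent circuits of the same type [4]; see also [14]. This optimum is therefore computable in time $\mathcal O(n+M)$, compared with $\mathcal O(nM+nhm)$ in [4]. If the angles are independent variables, keeping the first rotation of each class gives an optimal circuit with the same set of reachable unitaries. No signs are needed to construct it.

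**Theorem 3.** *Let $W\le n$ bound the weight of the pulled-back axes. With additional time $\mathcal O(W\log m)$ per rotation and $\mathcal O(Wm\log m)$ additional words, the backend maintains a layering of minimum depth. The total failure probability remains at most $\delta$. In the local variant, $W=\mathcal O(1)$.*

*Proof.* Evaluating or toggling one map $\mu_v$ takes $\mathcal O(W)$ dictionary operations, and each rotation visits $\mathcal O(\log m)$ nodes. Along the ideal run with exact levels, $\mu_v(A)$ vanishes if no member of $B(A)$ has its level below $v$. Otherwise it is uniform. There are at most $m(1+\lceil\log_2m\rceil)\le m^2$ tests. Together with Lemma 2, the failure probability is at most $2m^22^{-k}\le\delta$.

If no test fails, each descent finds the largest level in $B(A)$. Levels strictly increase along edges, so they define a valid layering. The number of layers equals the depth, which is minimal by Theorem 1. ∎

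The layerings in [2], [15] rely on pairwise tests, of which there can be $\Theta(m^2)$. Theorem 3 replaces these by $\mathcal O(nm\log m)$ operations in total.

**Comparison.** Table I lists the bounds, omitting initialization. We grant the earlier algorithms full word parallelism by replacing their factor $n$ with $\nu=\lceil n/w\rceil$.

| Method | Merges found | Time |
|---|---|---|
| Backend of [1] | bounded look-back | $\mathcal O(M)$ |
| Phase folding [5] | equal parities | $\mathcal O(M)$ |
| TMerge [2] | across all Clifford gates | $\mathcal O((M+m^2)\nu)$ |
| BBMerge [4] | all mergeable input pairs | $\mathcal O((M+hm)\nu)$ |
| **Local variant** | complete for single-qubit Clifford frames | $\mathcal O(M)$ |
| **Full variant** | complete for all Clifford frames | $\mathcal O(M\nu)$ |
| **Theorem 2** | all mergeable input pairs, without signs | $\mathcal O(M)$ |

*Table I: Merging power and running time.*

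The steps of TMerge, BBMerge and FastTMerge follow from (M1)–(M4). By Theorem 1, the full variant never leaves more rotations than they do.

The same holds for phase folding. Suppose one parity labels two $Z$ rotations. Tracing it backwards from the later rotation expresses it, at every intermediate time, as a combination of the wire parities. This combination avoids any wire that has just received a Hadamard gate, since that wire carries a fresh variable. The propagated axis thus stays diagonal and commutes with all intervening $Z$ rotations.

On the gates $H,X,P,CX,CP$, the cancellations, merges and swaps of [1] are derivable already in the local variant. For the swaps, note that each such gate has the form $I+c\Pi$, where $\Pi$ is a tensor product of rank-one projectors drawn from three pairwise non-orthogonal ones. Two nontrivial gates commute only if they use the same projector on every shared qubit. In that case (M1)–(M4) swap their expansions.

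The quadratic terms in Table I do occur. Let $N=2^b$, and let $K$ be a circuit on $b+1$ qubits that applies $N$ gates $T$ to one qubit, separated by $CX$ gates onto that qubit in Gray-code order. Its $N$ pulled-back axes are distinct and diagonal. Follow $K$ by $(HT)^N$ on one further qubit, and then by $K^\dagger$.

Every rotation of $K^\dagger$ cancels across the middle block. To establish this, TMerge tests all $N$ middle rotations. BBMerge tests those at which the rank of the strictly upper triangular anticommutation matrix grows, and there are $N-1$ of them. Both take time $\Omega(M^2)$, since $M=\Theta(N)$. Here $n=\mathcal O(w)$, so the full variant takes time $\mathcal O(M)$.

Finally, consider the benchmark of [1], the $n$-qubit quantum Fourier transform without swaps. Each pair of qubits supports one non-Clifford two-qubit rotation, and these cannot merge while the frame is a product of single-qubit gates. By induction the frame keeps this form, so $L=1$. Both variants build the circuit in time $\Theta(n^2)$, linear in its gate count.

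## IV. Discussion

A backend does not have to limit its look-back to insert gates in constant time. The search for a merge partner, which caused the quadratic cost of earlier complete methods, reduces to a few XORs and one lookup. The full variant takes linear time whenever $n=\mathcal O(w)$ or the tableau stays sparse.

The results have several limits. The algorithm is Monte Carlo, and a label collision can produce an incorrect circuit. For wide circuits with dense frames, computing the relative signs still costs a factor $\lceil n/w\rceil$, which phase folding avoids. Whether this factor can be removed remains open. Our depth counts layers of commuting rotations, whereas the layers of [1] consist of gates on disjoint qubits, and we do not minimize the number of free gates.

Optimality also refers to the rules (M1)–(M4). Phase-polynomial resynthesis [16] and block commutation [17], [18] use further identities and can reach lower counts. They employ rotation merging as a subroutine, so they could use Algorithm 1 for that step.

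## V. Data and Code availability

This work is theoretical. No code was run, and no claims about measured running times are made.

## References

[1] S. Wilkening, "Speed-oriented quantum circuit backend," arXiv:2604.21656, 2026.

[2] F. Zhang and J. Chen, "Optimizing T gates in Clifford+T circuit as π/4 rotations around Paulis," arXiv:1903.12456, 2019.

[3] A. Kissinger and J. van de Wetering, "Reducing the number of non-Clifford gates in quantum circuits," *Phys. Rev. A*, vol. 102, 022406, 2020.

[4] V. Vandaele, S. Perdrix, and C. Vuillot, "Optimal number of parametrized rotations and Hadamard gates in parametrized Clifford circuits with non-repeated parameters," arXiv:2407.07846, 2024.

[5] A. Albarghouthi, "Linear-time T-gate optimization via random abstraction," arXiv:2605.13929, 2026.

[6] M. Amy, D. Maslov, and M. Mosca, "Polynomial-time T-depth optimization of Clifford+T circuits via matroid partitioning," *IEEE Trans. CAD*, vol. 33, pp. 1476–1489, 2014.

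[7] R. Freivalds, "Probabilistic machines can use less running time," *IFIP Congress*, 1977.

[8] C. Gidney, "Stim: a fast stabilizer circuit simulator," *Quantum*, vol. 5, 497, 2021.

[9] J. Crisp, E. Godelle, and B. Wiest, "The conjugacy problem in subgroups of right-angled Artin groups," *J. Topology*, vol. 2, 2009.

[10] M. Dietzfelbinger et al., "Dynamic perfect hashing: upper and lower bounds," *SIAM J. Comput.*, vol. 23, 1994.

[11] E. R. Green, *Graph products of groups*. PhD thesis, University of Leeds, 1990.

[12] X. Bian and P. Selinger, "Generators and relations for 2-qubit Clifford+T operators," arXiv:2204.02217, 2022.

[13] H. Cha and J. Lee, "Counting anticommuting Pauli pairs in linear time," arXiv:2605.11016, 2026.

[14] J. van de Wetering, R. Yeung, T. Laakkonen, and A. Kissinger, "Optimal compilation of parametrised quantum circuits," arXiv:2401.12877, 2024.

[15] M. Wang et al., "Tableau-based framework for efficient logical quantum compilation," arXiv:2509.02721, 2025.

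[16] V. Vandaele, "Lower T-count with faster algorithms," *Quantum*, vol. 9, 1860, 2025.

[17] Y. Mori, H. Hakoshima, and K. Fujii, "Nontrivial multi-product commutation relation toward reducing T-count in sequential Pauli-based computation," arXiv:2509.20052, 2025.

[18] H. Wang and J. Cong, "Exploiting Pauli commutation don't-cares for global Clifford+T optimization," arXiv:2612.06602, 2026.
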